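\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\def\E{\mathbb E}\def\R{\mathbb R}\def\N{\mathbb N}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\P{\mathcal P}\def\L{\mathcal L}\def\F{\mathcal F}
\def\G{\mathcal G}\def\H{\mathcal H}\def\NN{\mathcal N}
\DeclareMathOperator{\sgn}{sgn}

\title[Markov structure of the mean field limit]{On the Markov structure of the mean field limit of closed-loop Nash equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lacker proved that limits of closed-loop Nash equilibria of $n$-player games are weak mean field equilibria, whose controls may depend on the entire history of a random measure flow. We show that this history can be replaced by the current measure and its current velocity, and that one feedback function serves for all limit points. The theorem allows common noise, and both volatilities may be degenerate and depend on the state and the measure. We then ask whether the velocity can be dropped. Without common noise it can, provided the law of the current measure is carried by a set of zero length. In general it cannot, even if one only wants to match time marginals. This disproves a conjecture of Lacker, which fails even for a smooth game with a unique, symmetric, Markovian Nash equilibrium for every $n$.
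\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much a representative player must remember in the limit of a large stochastic differential game. The states $\bm X=(X^1,\dots,X^n)$ of $n$ players follow
\begin{equation}\label{eq:nSDE}
dX^i_t=b(t,X^i_t,\mu^n_t,\alpha^i(t,\bm X))dt+\sigma(t,X^i_t,\mu^n_t)dW^i_t+\gamma(t,X^i_t,\mu^n_t)dB_t,
\quad \mu^n_t=\frac1n\sum_{k=1}^n\delta_{X^k_t},
\end{equation}
with independent Brownian motions $B,W^1,\dots,W^n$. Player $i$ observes all the states and selects the feedback $\alpha^i$ so as to maximize
\begin{equation}\label{eq:nJ}
J^n_i(\alpha^1,\dots,\alpha^n)=\E\Big[\int_0^Tf(t,X^i_t,\mu^n_t,\alpha^i(t,\bm X))dt+g(X^i_T,\mu^n_T)\Big].
\end{equation}
Mean field games \cite{HMC,LL} are meant to describe the Nash equilibria of this game when $n$ is large.

For open-loop equilibria the limits were identified in \cite{Fischer,La16}. Closed-loop equilibria were treated in \cite{CDLL} through the master equation, which requires the mean field equilibrium to be unique. Lacker \cite[Theorem 2.7]{La} dispensed with uniqueness. For $\sigma=I$ and $\gamma=0$ he showed that any limit $\mu$ of $\mu^n$ along approximate equilibria is a \emph{weak mean field equilibrium}, or weak MFE. Here $\mu$ is random, and the control $\alpha^*(t,X_t,(\mu_s)_{s\le t})$ is \emph{semi-Markov}. Lacker and Le Flem \cite{LLF} added common noise and unbounded data, with $\sigma$ constant and invertible and $\gamma$ constant. They point out that their arguments do not seem to cover interactions in $\sigma$ or a non-constant $\gamma$. Djete \cite{Dj1} added interactions through the controls, for uniformly elliptic $\sigma(t,x)$ and constant invertible $\gamma$. In these works too, the limiting control may use the whole past of the population.

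One would prefer a \emph{fully Markov} control $\alpha^*(t,X_t,\mu_t)$, as a solution of the master equation would provide. Lacker suspected that such equilibria miss some limit points, but conjectured that they capture the time marginals $(\L(\mu_t))_{t\in[0,T]}$ of every limit \cite[Remark 2.10]{La}. The mimicking theorem for measure-valued processes that this seemed to call for was later proved by Lacker, Shkolnikov and Zhang \cite{LSZ}, who applied it to mean field control and left games for future work. Recently Djete \cite{Dj2} studied closed-loop limits using feedbacks of the current measure, but with a weaker consistency condition: $\mu_t$ need only have the same distribution as the conditional law of the state. We keep the almost sure consistency condition of \cite{La}, which is the one in the conjecture.

Our results are the following.
\begin{itemize}
\item Every limit point is a weak MFE with control $\widehat\alpha(t,X_t,\mu_t,\dot\mu_t)$, where $\dot\mu_t$ is the current velocity of the flow (Theorem \ref{th:main}). The function $\widehat\alpha$ solves a static optimization problem. It does not depend on the limit point, the initial law, or $g$. The coefficients $\sigma$ and $\gamma$ may depend on $(t,x,m)$ and may be degenerate, as long as the control acts in the range of $\sigma$.
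\item If $\gamma=0$ and the law of $\mu_t$ is carried by a set of zero length for a.e.\ $t$, then the limit itself is a fully Markov equilibrium (Theorem \ref{th:thin}).
\item The conjecture is false (Theorem \ref{th:counter}), so the velocity cannot be removed in general. In one counterexample the $n$-player equilibria are exact, unique and Markovian. In another, $d=1$, the reward is strictly concave in the control, and the law of $\mu_t$ is carried by a curve of finite length. Thus the zero length condition is sharp.
\end{itemize}
Theorem \ref{th:main} contains \cite[Theorem 2.7]{La}. We retain the bounded data of \cite{La}, and do not treat the unbounded data of \cite{LLF} or the other kinds of interaction in \cite{Dj1,Dj2}.

Section \ref{se:setup} gives the definitions and statements, and outlines the arguments. The three theorems are proved in Sections \ref{se:proof}, \ref{se:thin} and \ref{se:examples}. Two appendices supply lemmas for the exact counterexample.

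\section{Setup and main results}\label{se:setup}

We write $\L(Y)$ for the law of $Y$, $\langle m,\varphi\rangle=\int\varphi\,dm$, and $\NN(y,\Sigma)$ for a Gaussian law. Spaces of measures carry the weak topology. On $\P(\R^d)$ we use the metric $\inf_\pi\int1\wedge|x-y|\,\pi(dx,dy)$, the infimum being over couplings. Fix $T>0$, $\lambda\in\P(\R^d)$, and coefficients as in \eqref{eq:nSDE} and \eqref{eq:nJ}, with $b$ valued in $\R^d$ and $\sigma,\gamma$ in $\R^{d\times d}$. Both of the following assumptions stand throughout.

\begin{assA}
The action space $A$ is a compact convex subset of a normed space, and
\[
b(t,x,m,a)=b_0(t,x,m)+\sigma(t,x,m)\theta(t,x,m,a).
\]
The functions $b_0,\theta,\sigma,\gamma,f,g$ are bounded and jointly continuous. The functions $b_0,\sigma,\gamma$ are Lipschitz in $(x,m)$, uniformly in $t$.
\end{assA}

\begin{assB}
Each set $K(t,x,m)=\{(b(t,x,m,a),z):a\in A,\ z\le f(t,x,m,a)\}$ is convex.
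\end{assB}

In the \emph{basic case} $b_0=0$, $\sigma=I$, $\gamma=0$, these are exactly the assumptions of \cite[Theorem 2.7]{La}. For $\varphi\in C_c^\infty(\R^d)$ put
\begin{align*}
L\varphi(t,x,m,a)&=b(t,x,m,a)\cdot\nabla\varphi(x)+\tfrac12\mathrm{Tr}\big[(\sigma\sigma^\top+\gamma\gamma^\top)(t,x,m)\nabla^2\varphi(x)\big],\\
H\varphi(t,x,m)&=\gamma(t,x,m)^\top\nabla\varphi(x).
\end{align*}

\subsection{The $n$-player games}
The initial states are i.i.d.\ with law $\lambda$, independent of the noises. A \emph{closed-loop control} is a progressively measurable map $[0,T]\times C([0,T];\R^d)^n\to A$. It is \emph{Markovian} if it depends only on $(t,\bm x_t)$. With $\theta=0$ the system \eqref{eq:nSDE} is Lipschitz, so by Girsanov's theorem it has a weak solution, unique in law, for every profile of controls. The same holds if the controls also depend on the past of $B$.

A \emph{closed-loop} (resp.\ \emph{Markovian}) \emph{$\epsilon$-Nash equilibrium} is a profile of closed-loop (resp.\ Markovian) controls in which no player gains more than $\epsilon$ by switching to another control of the same class. We record the actions taken in the random measure
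\[
\Pi^n(dt,dx,da)=dt\,\frac1n\sum_{k=1}^n\delta_{(X^k_t,\alpha^k(t,\bm X))}(dx,da).
\]

\subsection{The mean field game}
An \emph{environment} is a continuous $\P(\R^d)\times\R^d$-valued process $(\mu,B)$ such that $\mu_0=\lambda$ and $B$ is a Brownian motion in the filtration $(\G_t)$ generated by $(\mu,B)$. A \emph{semi-Markov control} is a Borel $A$-valued function $\alpha(t,x,\mu,B)$ which depends on the two paths only up to time $t$. When $\gamma=0$ we omit $B$ from all definitions.

Given an environment, take $X_0\sim\lambda$ and a Brownian motion $W$, with $X_0$, $W$, $(\mu,B)$ independent. Let $X$ be the strong solution of
\begin{equation}\label{eq:ref}
dX_t=b_0(t,X_t,\mu_t)dt+\sigma(t,X_t,\mu_t)dW_t+\gamma(t,X_t,\mu_t)dB_t.
\end{equation}
For a semi-Markov control $\alpha$, let $\theta^\alpha_t=\theta(t,X_t,\mu_t,\alpha(t,X_t,\mu,B))$, and let $\PP^\alpha$ have density $\mathcal E(\int\theta^\alpha\cdot dW)_T$, where $\mathcal E$ is the stochastic exponential. Apply Girsanov's theorem with $\G_T$ added to the initial $\sigma$-field. It shows that under $\PP^\alpha$ the variables $X_0$, $W-\int\theta^\alpha dt$, $(\mu,B)$ are independent, with the laws that $X_0$, $W$, $(\mu,B)$ had under $\PP$. Under $\PP^\alpha$ the drift of $X$ is $b(t,X_t,\mu_t,\alpha(t,X_t,\mu,B))$. Set
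\[
J(\alpha)=\E^{\PP^\alpha}\Big[\int_0^Tf(t,X_t,\mu_t,\alpha(t,X_t,\mu,B))dt+g(X_T,\mu_T)\Big].
\]

\begin{definition}\label{def:MFE}
A semi-Markov control $\alpha^*$ is \emph{consistent} if $\mu_t=\PP^{\alpha^*}(X_t\in\cdot\,|\,\G_t)$ a.s.\ for each $t$. The environment is a \emph{weak MFE with control $\alpha^*$} if $\alpha^*$ is consistent and maximizes $J$ over all semi-Markov controls.
\end{definition}

By adaptedness and independence, one may equally condition on $\G_T$. In the basic case this is \cite[Definition 2.5]{La}, because the controlled equation is unique in law.

\begin{definition}\label{def:FM}
A control is \emph{fully Markov} if it has the form $\alpha(t,x,\mu_t)$. An environment is a \emph{fully Markov equilibrium} if some consistent fully Markov control maximizes $J$ over fully Markov controls.
\end{definition}

We admit only fully Markov deviations here, so that our negative results cover either reading of the conjecture in \cite{La}. The positive results give optimality among all semi-Markov controls.

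\subsection{Limit theorems}
Fix a sequence $(\varphi_k)$ which is dense in $C_c^\infty(\R^d)$ for the $C^2$ norm. Given an environment, take $(\G_t)$-progressive, a.s.\ continuous versions of
\[
I^k_t=\langle\mu_t-\lambda,\varphi_k\rangle-\int_0^t\langle\mu_s,H\varphi_k(s,\cdot,\mu_s)\rangle\cdot dB_s .
\]
The \emph{velocity} $\dot\mu_t\in\R^\N$ has coordinates $\lim_{j\to\infty}j(I^k_t-I^k_{(t-1/j)^+})$, set to zero if there is no finite limit. It is determined by the environment on an arbitrarily short interval $(t-\delta,t]$. If $\gamma=0$, it is the left derivative of the flow, tested against the $\varphi_k$.

For $(t,m,v)\in[0,T]\times\P(\R^d)\times\R^\N$, let $\Gamma(t,m,v)$ be the set of $\pi\in\P(\R^d\times A)$ with first marginal $m$ such that
\[
\int L\varphi_k(t,x,m,a)\,\pi(dx,da)=v_k\qquad\text{for all }k.
\]
These are the assignments of actions which move the population $m$ with velocity $v$. Let
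\begin{equation}\label{eq:static}
F(t,m,v)=\sup_{\pi\in\Gamma(t,m,v)}\int f(t,x,m,a)\,\pi(dx,da),
\end{equation}
and let $\Gamma^*(t,m,v)$ be the set of maximizers.

\begin{lemma}\label{le:feedback}
There is a Borel map $\widehat\alpha:[0,T]\times\R^d\times\P(\R^d)\times\R^\N\to A$ such that $m(dx)\delta_{\widehat\alpha(t,x,m,v)}(da)$ belongs to $\Gamma^*(t,m,v)$ whenever $\Gamma(t,m,v)\neq\emptyset$.
\end{lemma}

Fix such a map once and for all. It involves neither $g$ nor $\lambda$. Here is our main result.

\begin{theorem}\label{th:main}
Let $\epsilon_n\to0$, and for each $n$ let $\bm\alpha^n$ be a closed-loop or Markovian $\epsilon_n$-Nash equilibrium. Then $(\mu^n,B,\Pi^n)$ is tight, and every limit in law $(\mu,B,\Pi)$ has the following properties.
\begin{enumerate}[(a)]
\item $(\mu,B)$ is a weak MFE with control $\alpha^*(t,x,\mu,B)=\widehat\alpha(t,x,\mu_t,\dot\mu_t)$.
\item $\Pi=dt\,\Pi_t$, where $\Pi_t\in\Gamma^*(t,\mu_t,\dot\mu_t)$ for a.e.\ $t$, almost surely.
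\item $\frac1n\sum_kJ^n_k(\bm\alpha^n)\to J(\alpha^*)$ along the convergent subsequence.
\end{enumerate}
\end{theorem}

Suppose $b$ is affine and $f$ is strictly concave in $a$. By Jensen's inequality, every element of the convex set $\Gamma^*(t,m,v)$ is carried by a graph, so there is at most one. Part (b) then says that $\Pi_t=\mu_t(dx)\delta_{\widehat\alpha(t,x,\mu_t,\dot\mu_t)}(da)$. In this case $\widehat\alpha$ also describes the limit of the actions actually taken.

\begin{theorem}\label{th:thin}
Let $\gamma=0$, and let $\mu$ be a limit as in Theorem \ref{th:main}. Then $\mu$ is a weak MFE with a fully Markov control if and only if there is a Borel function $v$ such that $\dot\mu_t=v(t,\mu_t)$, $dt\otimes\PP$-a.e. This holds whenever, for a.e.\ $t$, the law of $\mu_t$ is carried by a set of zero one-dimensional Hausdorff measure in $\P(\R^d)$.
\end{theorem}

\subsection{Failure of the fully Markov conjecture}
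Call a game \emph{smooth} if each of $b,f,g$ has the form $\Phi\big(t,x,a,\iint\kappa(t,x,x',x'')m(dx')m(dx'')\big)$, where $\Phi$ and the vector-valued kernel $\kappa$ are bounded together with their derivatives of all orders. Say that $\mu$ \emph{has no Markov mimic} if no fully Markov equilibrium $\tilde\mu$ satisfies $\L(\tilde\mu_t)=\L(\mu_t)$ for all $t$.

\begin{theorem}\label{th:counter}
In the basic case, there are smooth games of each of the following kinds.
\begin{enumerate}[(a)]
\item $d=1$, $b=a$, and $\partial_a^2f<0$. For some closed-loop $\epsilon_n$-Nash equilibria with $\epsilon_n\to0$, the flows $\mu^n$ converge in law to a flow $\mu$ with no Markov mimic. For each $t$, the law of $\mu_t$ is carried by a curve of finite length.
\item $d=3$, and $b=b(t,a)$ is linear in $a$. For every $n$ there is, up to null sets, exactly one closed-loop Nash equilibrium, and it is symmetric and Markovian. The associated flows $\mu^n$ converge in law to a flow with no Markov mimic.
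\end{enumerate}
\end{theorem}

Either part refutes the conjecture in \cite[Remark 2.10]{La}. In (b), the strict concavity of $f$ in $a$ is lost at the limiting measures. We do not know whether an example as in (b) exists with $f$ uniformly concave.

\subsection{Ideas of the proofs}
The current velocity $\dot\mu_t$ constrains the current actions. Any assignment of actions meeting this constraint reproduces the same flow, and is available to a single player facing that flow. An equilibrium must therefore use a most rewarding assignment, which is the problem \eqref{eq:static}. This parallels the choice of a minimal velocity field for a curve of measures \cite[Chapter 8]{AGS}. To pass the Nash inequality to the limit we use two known devices: the averaging of Girsanov densities over the deviating player, from \cite{La}, and its combination with the superposition principle of \cite{LSZ}, from \cite{LLF}.

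The velocity fails to be a function of $(t,\mu_t)$ only if realizations of the flow cross transversally at a non-negligible set of times. This requires a continuum of realizations, which explains Theorem \ref{th:thin}. In the counterexamples, the players react to a signal of size $n^{-1/2}$ that is invisible in $\mu_t$. While they do so, $\mu_t$ moves back and forth along a curve. On a curve, the only Markovian velocity with the right time marginals is the conditional mean of the true velocity, and we show that this averaged motion is not optimal.

\section{Proof of the main limit theorem}\label{se:proof}

If $\gamma=0$ we keep $B$ during the proof. The control $\alpha^*$ does not involve $B$ in that case, so $B$ can be removed at the end by the tower property.

\subsection{Selection and projection lemmas}
We use the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kechris}: a Borel subset of a product of Polish spaces with compact sections has a Borel projection and a Borel selector. In particular there is a Borel map $\mathsf a(t,x,m,\xi)\in A$, defined for $\xi=(u,z)\in K(t,x,m)$, such that
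\begin{equation}\label{eq:filippov}
b(t,x,m,\mathsf a(t,x,m,\xi))=u,\qquad f(t,x,m,\mathsf a(t,x,m,\xi))\ge z.
\end{equation}
Extend it by a constant elsewhere. Being closed and convex, $K(t,x,m)$ contains all averages of $(b,f)(t,x,m,\cdot)$.

\begin{proof}[Proof of Lemma \ref{le:feedback}]
Suppose $(t_j,m_j,v_j)\to(t,m,v)$ and $\pi_j\in\Gamma(t_j,m_j,v_j)$. Since $A$ is compact, $(\pi_j)$ is tight. Its limit points lie in $\Gamma(t,m,v)$, and the objective in \eqref{eq:static} converges along convergent subsequences. So $F$ is upper semicontinuous, with $\sup\emptyset=-\infty$. Moreover $\Gamma^*$ has a Borel graph and compact values, which are nonempty when those of $\Gamma$ are. Take a Borel selector, and disintegrate it as $m(dx)q(t,x,m,v)(da)$ with $q$ jointly Borel (see \cite[Lemma B.1]{La}). Put
\[
\widehat\alpha(t,x,m,v)=\mathsf a\Big(t,x,m,\int_A(b,f)(t,x,m,a)\,q(t,x,m,v)(da)\Big).
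\]
As $L\varphi$ is affine in $b$, \eqref{eq:filippov} shows that the constraints are preserved and the objective does not decrease.
\end{proof}

The next lemma is a version of \cite[Proposition 2.2]{La} and of its extension in \cite{LLF}.

\begin{lemma}\label{le:deviation}
In a closed-loop or Markovian $\epsilon$-Nash equilibrium, no player gains more than $\epsilon$ by switching to a progressively measurable function $\beta(t,\bm X,B)$.
\end{lemma}
\begin{proof}
Let $\bm X$ be the state after player $k$ switches. Let $\xi_t$ be a jointly measurable version of the conditional expectation of $(b,f)(t,X^k_t,\mu^n_t,\beta(t,\bm X,B))$, given $\bm X_{\cdot\wedge t}$ in the closed-loop case and given $\bm X_t$ in the Markovian case. Then $\xi_t\in K(t,X^k_t,\mu^n_t)$ a.e., and $\tilde\beta=\mathsf a(t,X^k_t,\mu^n_t,\xi_t)$ is a control in the relevant class.

In the closed-loop case, $\bm X$ solves, in its own filtration, the martingale problem for the profile in which player $k$ uses $\tilde\beta$. In the Markovian case we use \cite[Corollary 3.7]{BS}: an It\^o process with bounded coefficients has the time marginals of a weak solution of the equation whose drift and diffusion matrix are their conditional expectations given the current state. Here that equation is the one for the profile with $\tilde\beta$. In both cases, uniqueness in law and \eqref{eq:filippov} show that $\tilde\beta$ earns at least as much as $\beta$.
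\end{proof}

\begin{lemma}\label{le:linear}
Let $(\mu,B)$ be an environment and $\alpha$ a semi-Markov control. Let $\nu$ be a continuous $\P(\R^d)$-valued process such that $B$ is a Brownian motion in the filtration $(\H_t)$ generated by $(\mu,B,\nu)$. Suppose that for every $\varphi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:linear}
\langle\nu_t-\lambda,\varphi\rangle=\int_0^t\big\langle\nu_s,L\varphi(s,\cdot,\mu_s,\alpha(s,\cdot,\mu,B))\big\rangle ds+\int_0^t\langle\nu_s,H\varphi(s,\cdot,\mu_s)\rangle\cdot dB_s .
\end{equation}
Then $\nu_t=\PP^\alpha(X_t\in\cdot\,|\,\G_T)$ a.s.\ for each $t$. In particular,
\begin{equation}\label{eq:Jnu}
J(\alpha)=\E\Big[\int_0^T\big\langle\nu_t,f(t,\cdot,\mu_t,\alpha(t,\cdot,\mu,B))\big\rangle dt+\langle\nu_T,g(\cdot,\mu_T)\rangle\Big].
\end{equation}
\end{lemma}
\begin{proof}
The superposition principle \cite[Theorem 1.3]{LSZ} applies to equations \eqref{eq:linear} with bounded progressive coefficients. It provides an extension of the probability space, with a filtration $(\F_t)$ in which $B$ is still Brownian, an $(\F_t)$-Brownian motion $W'$ independent of $\H_T$, and an adapted solution of
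\[
dX'_t=b(t,X'_t,\mu_t,\alpha(t,X'_t,\mu,B))dt+(\sigma\sigma^\top)^{1/2}(t,X'_t,\mu_t)dW'_t+\gamma(t,X'_t,\mu_t)dB_t .
\]
These satisfy $\nu_t=\L(X'_t\,|\,\H_T)$, and $\F^{X'}_t$ is conditionally independent of $\F^{W'}_T\vee\H_T$ given $\F^{W'}_t\vee\H_t$. The last property implies that $W'$ is also Brownian in the filtration $\F'_t=\F^{X',W'}_t\vee\H_T$. By a measurable polar decomposition we may rotate $dW'$ and replace $(\sigma\sigma^\top)^{1/2}$ by $\sigma$. The rotated process is Brownian in both filtrations and orthogonal to $B$ in $(\F_t)$. Since $\nu_0=\lambda$, the variable $X'_0$ has law $\lambda$ and is independent of $\H_T$.

Put $\theta'_t=\theta(t,X'_t,\mu_t,\alpha(t,X'_t,\mu,B))$ and $d\QQ=\mathcal E(-\int\theta'\cdot dW')_T\,d\PP$. Then $\QQ=\PP$ on $\F'_0$. Under $\QQ$, the process $W=W'+\int\theta'dt$ is Brownian in both filtrations, so $X'_0$, $W$, $\H_T$ are independent. Moreover $X'$ solves \eqref{eq:ref} under $\QQ$. By pathwise uniqueness it is the strong solution, a function of $(X'_0,W,\mu,B)$. The density $d\PP/d\QQ=\mathcal E(\int\theta'\cdot dW)_T$ is a function of the same variables, and it is the density that defines $\PP^\alpha$. Hence $\PP(X'_t\in\cdot\,|\,\H_T)$ is the same function of $(\mu,B)$ as $\PP^\alpha(X_t\in\cdot\,|\,\G_T)$.
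\end{proof}

\subsection{Tightness}\label{se:tight}
Let $\bm X$ be the state under $\bm\alpha^n$, and write $\alpha^k_t$ for the action of player $k$. Fix a \emph{continuous} semi-Markov control $\beta$, and put $\beta^k_t=\beta(t,X^k_t,\mu^n,B)$. Define
\[
\Xi^k_t=\theta(t,X^k_t,\mu^n_t,\beta^k_t)-\theta(t,X^k_t,\mu^n_t,\alpha^k_t),\qquad
\zeta^k=\mathcal E\Big(\int\Xi^k\cdot dW^k\Big),\qquad
\nu^n_t=\frac1n\sum_{k=1}^n\zeta^k_t\delta_{X^k_t}.
\]
All moments of $\sup_t\zeta^k_t$ are bounded uniformly in $n$ and $k$. By Kolmogorov's criterion the laws of the paths $(X^k,\zeta^k)$ form a tight family. Hence the empirical measures $\frac1n\sum_k\delta_{(X^k,\zeta^k)}$ are tight \cite[(2.5)]{Sz}. They lie with uniformly high probability in a set $\{R:\int\sup_tz_t^2\,R(dx,dz)\le C\}$. On this set, $R\mapsto(\int z_t\delta_{x_t}R(dx,dz))_t$ is a continuous map into continuous flows of finite measures. Since $A$ is compact, it follows that $(\mu^n,B,\Pi^n,\nu^n)$ is tight.

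Fix a subsequence along which $(\mu^n,B,\Pi^n)$ converges in law to $(\mu,B,\Pi)$. Given $\beta$, pass to a further subsequence along which $\nu^n$ converges jointly to some $\nu$. Independence of the increments of $B$ from the past survives the limit, so $B$ is Brownian in the filtration of $(\mu,B,\nu)$. Also $\mu_0=\nu_0=\lambda$, and $\Pi=dt\,\Pi_t$, where $\Pi_t$ has first marginal $\mu_t$ for a.e.\ $t$.

\subsection{Identification of limiting dynamics}
For $\varphi\in C_c^\infty(\R^d)$ or $\varphi=1$, It\^o's formula gives
\begin{align*}
d\big(\zeta^k_t\varphi(X^k_t)\big)={}&\zeta^k_tL\varphi(t,X^k_t,\mu^n_t,\beta^k_t)dt+\zeta^k_tH\varphi(t,X^k_t,\mu^n_t)\cdot dB_t\\
&+\zeta^k_t\big(\sigma(t,X^k_t,\mu^n_t)^\top\nabla\varphi(X^k_t)+\varphi(X^k_t)\Xi^k_t\big)\cdot dW^k_t .
\end{align*}
Average over $k$. The $dW^k$ integrals are orthogonal, so their average is $O(n^{-1/2})$ in $L^2$. The choice $\varphi=1$ shows that each $\nu_t$ is a probability measure. The averaged $dt$ integral is a continuous function of $(\mu^n,B,\nu^n)$. The averaged $dB$ integrands are adapted and tight in $C([0,T];\R^d)$. Their integrals are therefore approximated in probability by Riemann sums, uniformly in $n$, and so they also pass to the limit. We conclude that
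\begin{equation}\label{eq:nulimit}
\nu\ \text{ solves \eqref{eq:linear} with }\ \alpha=\beta .
\end{equation}

The same argument without the weights $\zeta^k$ gives
\[
I^k_t=\int_0^t\int L\varphi_k(s,x,\mu_s,a)\,\Pi_s(dx,da)\,ds\qquad\text{for all }t,k.
\]
By Lebesgue's differentiation theorem,
\begin{equation}\label{eq:feasible}
\Pi_t\in\Gamma(t,\mu_t,\dot\mu_t),\qquad dt\otimes\PP\text{-a.e.}
\end{equation}
In particular this set is nonempty. With $\alpha^*=\widehat\alpha(t,x,\mu_t,\dot\mu_t)$, Lemma \ref{le:feedback} now yields
\[
I^k_t=\int_0^t\big\langle\mu_s,L\varphi_k(s,\cdot,\mu_s,\alpha^*(s,\cdot,\mu,B))\big\rangle ds .
\]
By density of $(\varphi_k)$, the flow $\mu$ itself solves \eqref{eq:linear} with $\alpha=\alpha^*$. Lemma \ref{le:linear} shows that $\alpha^*$ is consistent and that
\begin{equation}\label{eq:Jstar}
J(\alpha^*)=\E\Big[\int_0^TF(t,\mu_t,\dot\mu_t)dt+\langle\mu_T,g(\cdot,\mu_T)\rangle\Big].
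\end{equation}

\subsection{Optimality}
Along our subsequence, the average equilibrium payoff converges to
\[
V:=\E\Big[\int_0^T\int f(t,x,\mu_t,a)\,\Pi_t(dx,da)\,dt+\langle\mu_T,g(\cdot,\mu_T)\rangle\Big].
\]
By \eqref{eq:feasible} and \eqref{eq:Jstar}, $V\le J(\alpha^*)$.

Under the measure with density $\zeta^k_T$, the process $\bm X$ is the state after player $k$ switches to $\beta^k$. Apply Lemma \ref{le:deviation} and average over $k$ to get
\[
\E\Big[\int_0^T\big\langle\nu^n_t,f(t,\cdot,\mu^n_t,\beta(t,\cdot,\mu^n,B))\big\rangle dt+\langle\nu^n_T,g(\cdot,\mu^n_T)\rangle\Big]\le\frac1n\sum_{k=1}^nJ^n_k(\bm\alpha^n)+\epsilon_n .
\]
The variable on the left is a continuous function of $(\mu^n,B,\nu^n)$ and is bounded in $L^2$. So \eqref{eq:nulimit} and \eqref{eq:Jnu} give $J(\beta)\le V$, for every continuous semi-Markov $\beta$.

Now let $\alpha$ be any semi-Markov control, and let $X$ solve \eqref{eq:ref}. By the theorems of Lusin and Dugundji, $\alpha$ is a limit of continuous $A$-valued functions, in measure under the image of $dt\otimes\PP$ by $(t,X_t,\mu_{\cdot\wedge t},B_{\cdot\wedge t})$. Compose these functions with the continuous map that stops the paths at time $t$. This gives continuous semi-Markov controls $\beta_j$ with $\beta_j(t,X_t,\mu,B)\to\alpha(t,X_t,\mu,B)$ in measure. The densities of $\PP^{\beta_j}$ converge in probability to that of $\PP^\alpha$ and are bounded in $L^2$. Thus $J(\beta_j)\to J(\alpha)$, and
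\[
\sup_\alpha J(\alpha)\le V\le J(\alpha^*).
\]
All three quantities are therefore equal, which proves (a) and (c). The equality $V=J(\alpha^*)$ forces $\Pi_t$ to attain $F(t,\mu_t,\dot\mu_t)$ a.e., which is (b). The proof of Theorem \ref{th:main} is complete.\hfill\qedsymbol

\section{Semi-Markov versus fully Markov limits}\label{se:thin}

The following lemma is a form of the theorem of Alberti, Cs\"ornyei and Preiss \cite{ACP} that a planar measure with two transversal decompositions into curves is absolutely continuous; see \cite{BO} for an $L^2$ version. We give a direct proof.

\begin{lemma}\label{le:cross}
Let $Y$ be a real process with Lipschitz paths. If $\L(Y_t)$ is singular with respect to Lebesgue measure for a.e.\ $t$, then $\dot Y_t$ is a Borel function of $(t,Y_t)$, $dt\otimes\PP$-a.e.
\end{lemma}
\begin{proof}
Fix rationals $p<q$ and $r>0$. Let $E^+$ (resp.\ $E^-$) be the set of $(t,\omega)$ such that $(Y_s-Y_t)/(s-t)$ is at least $q$ (resp.\ at most $p$) whenever $0<|s-t|<r$. For two outcomes $\omega,\omega'$, consider the times $t$ with $(t,\omega)\in E^+$ and $(t,\omega')\in E^-$. Between two such times at distance less than $r$, the slope of $Y(\omega)-Y(\omega')$ is at least $q-p$. Those at which $|Y_t(\omega)-Y_t(\omega')|\le\epsilon$ therefore meet each interval of length $r/2$ in a set of diameter at most $2\epsilon/(q-p)$. Their Lebesgue measure is at most $C\epsilon$, with $C=C(p,q,r,T)$.

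Let $e^\pm(t,y)$ be the conditional probability of $E^\pm$ given $(t,Y_t)=(t,y)$, under $dt\otimes\PP$. Put $\rho_t(dy)=(e^+\wedge e^-)(t,y)\,\PP(Y_t\in dy)$, and let $u_\epsilon$ be the uniform density on $[0,\epsilon]$. Integrating the bound above over $(\omega,\omega')$, we find
\[
\int_0^T\|\rho_t*u_\epsilon\|_{L^2}^2\,dt\le\frac1\epsilon\int_0^T(\rho_t\otimes\rho_t)(|y-y'|\le\epsilon)\,dt\le C.
\]
By Fatou's lemma and weak compactness in $L^2$, $\rho_t$ has a density for a.e.\ $t$. It is also singular, so it vanishes. Hence $e^+\wedge e^-=0$ a.e.

As $r\downarrow0$, the sets $E^+$ and $E^-$ increase to sets containing $\{\dot Y>q\}$ and $\{\dot Y<p\}$. So, for all rationals $p<q$, the conditional law of $\dot Y_t$ given $(t,Y_t)$ does not charge both $(-\infty,p)$ and $(q,\infty)$. It must be a point mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:thin}]
If $\dot\mu_t=v(t,\mu_t)$ a.e., the control in Theorem \ref{th:main}(a) may be replaced by $\widehat\alpha(t,x,\mu_t,v(t,\mu_t))$. Conversely, let $\alpha$ be a consistent fully Markov control. Apply It\^o's formula under $\PP^\alpha$ and condition on $\mu$ to get
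\begin{equation}\label{eq:FP}
\frac d{dt}\langle\mu_t,\varphi\rangle=\big\langle\mu_t,L\varphi(t,\cdot,\mu_t,\alpha(t,\cdot,\mu_t))\big\rangle\qquad\text{a.e.}
\end{equation}
The right-hand side is a function of $(t,\mu_t)$.

For the last claim, note that $m\mapsto\langle m,\varphi_k\rangle$ is Lipschitz, so it sends sets of zero one-dimensional Hausdorff measure to Lebesgue null sets. The process $\langle\mu_t,\varphi_k\rangle$ has Lipschitz paths, and Lemma \ref{le:cross} applies to it for every $k$.
\end{proof}

\section{Counterexamples}\label{se:examples}

We work in the basic case, with $\lambda=\delta_0$. The letter $W$ without a superscript denotes a standard real Brownian motion. Both examples use the following fact.

\begin{lemma}\label{le:mimic}
Let $y,\tilde y$ be real processes with uniformly Lipschitz paths and $\L(y_t)=\L(\tilde y_t)$ for all $t$. If $\dot{\tilde y}_t=v(t,\tilde y_t)$ a.e., with $v$ Borel, then $v(t,y_t)=\E[\dot y_t\,|\,y_t]$ a.s.\ for a.e.\ $t$.
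\end{lemma}
\begin{proof}
Differentiating $\E h(y_t)=\E h(\tilde y_t)$ gives $\E[h'(y_t)\dot y_t]=\E[h'(y_t)v(t,y_t)]$ for a.e.\ $t$. Let $h'$ range over a countable dense subset of $C_0(\R)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:counter}(a)}
The example is a bounded relative of the coordination games in \cite[Section 7.3]{La} and \cite{DFT}. Take $T=3$, $A=[-2,2]$, and $b=a$. Put $\phi_t(u)=\E\tanh(u+W_{3-t})$, so that $\phi_t'>0$ and $\partial_t\phi+\frac12\phi''=0$. Choose $\iota\in C_c^\infty(\R)$ with $\iota(\sin(y/3))=y$ for $|y|\le3$, and set
\[
c(t,m)=\iota\Big(e^{t/18}\int\sin(x/3)\,m(dx)\Big).
\]
Then $c(t,\NN(y,t))=y$ for $|y|\le3$. Let $S$ be a smooth function with $S(y)=\sgn y$ for $|y|\ge1$. The rewards are
\[
f(t,x,m,a)=-\tfrac12\phi_t'\big(x-\tfrac12c(t,m)\big)a^2,\qquad
g(x,m)=\phi_3\big(x-\tfrac12c(3,m)\big)S(c(3,m)).
\]
This game is smooth, satisfies Assumptions A and B, and has $\partial_a^2f<0$.

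For $t\le1$ let $\mathsf M(t,u)=\E\sgn(u+W_{1-t})$. Given a Brownian motion $N$, define
\[
M_t=\mathsf M(t\wedge1,N_{t\wedge1}),\qquad y_t=\int_0^tM_s\,ds,\qquad\mu_t=\NN(y_t,t).
\]
The process $M$ is a martingale with $M_0=0$. Since $y_3=y_1+2M_1$ with $|M_1|=1$, we have $S(y_3)=M_3$. The measure $\mu_t$ lies on the curve $\{\NN(y,t):|y|\le3\}$, of length at most $6$.

\medskip\noindent\textbf{Step 1: Approximate equilibria.}
For $n\ge2$ let $p=2\lfloor n/2\rfloor$, and put
\[
N^n_t=p^{-1/2}\sum_{j=1}^p(-1)^jX^j_t,\qquad N_t=p^{-1/2}\sum_{j=1}^p(-1)^jW^j_t .
\]
Let everyone play $\mathsf M(t\wedge1,N^n_{t\wedge1})$, except that player $i$ uses an arbitrary control with values $a_t$. All errors below are uniform in $i$ and in this control. The common drift cancels in $N^n$, so $|N^n-N|\le9p^{-1/2}$. Hence the common control differs from $M_t$ by $o(1)$ in probability. By the law of large numbers, the uniform distance between $\mu^n$ and $\mu$ tends to zero in probability. The payoff of player $i$ is thus
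\[
\E\Big[M_3\phi_3(X^i_3-\tfrac12y_3)-\frac12\int_0^3\phi_t'(X^i_t-\tfrac12y_t)a_t^2\,dt\Big]+o(1).
\]
The drift of $M_t\phi_t(X^i_t-\frac12y_t)$ is $M_t\phi_t'(X^i_t-\frac12y_t)(a_t-\frac12M_t)$, plus a covariation term bounded by $p^{-1/2}(1-t)^{-1/2}1_{\{t<1\}}$. So the payoff equals
\[
-\frac12\,\E\int_0^3\phi_t'(X^i_t-\tfrac12y_t)(a_t-M_t)^2\,dt+o(1).
\]
This is always at most $o(1)$, and it equals $o(1)$ when player $i$ conforms. The profile is therefore an $\epsilon_n$-Nash equilibrium with $\epsilon_n\to0$, and $\mu^n\to\mu$ in law.

\medskip\noindent\textbf{Step 2: For $0<t<1$, $M_t$ is not a function of $y_t$.}
Otherwise $N_t=\Theta(y_t)$ a.s.\ for some Borel $\Theta$, as $\mathsf M(t,\cdot)$ is injective. The bridge $\mathsf b_s=N_s-sN_t/t$ is independent of $N_t$, and $y_t=Y_{\mathsf b}(N_t)$, where
\[
Y_{\mathsf b}(u)=\int_0^t\mathsf M(s,\mathsf b_s+su/t)\,ds
\]
is a $C^1$ diffeomorphism of $\R$ onto $(-t,t)$. For almost every $\mathsf b$, its inverse would agree Lebesgue-a.e.\ with $\Theta$. Then $Y_{\mathsf b}$ would be nonrandom. But $Y_{\mathsf b}(0)$ takes each sign with positive probability, since the bridge has full support.

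\medskip\noindent\textbf{Step 3: No Markov mimic.}
Suppose $\tilde\mu$ is a fully Markov equilibrium, with control $\alpha$, having the time marginals of $\mu$. By continuity, $\tilde\mu_t=\NN(\tilde y_t,t)$ for all $t$, with $|\tilde y_t|\le3$. Taking the conditional mean of the state gives
\[
\dot{\tilde y}_t=v(t,\tilde y_t),\qquad v(t,y):=\big\langle\NN(y,t),\alpha(t,\cdot,\NN(y,t))\big\rangle .
\]
Lemma \ref{le:mimic} gives $v(t,y_t)=\E[M_t\,|\,y_t]$, so $|v(t,\tilde y_t)|\le1$ a.e. Compare \eqref{eq:FP} with the equation satisfied by $\NN(\tilde y_t,t)$. This shows that the finite signed measure $(\alpha(t,\cdot,\tilde\mu_t)-v(t,\tilde y_t))\tilde\mu_t$ has zero derivative in $x$, so it vanishes. Thus the equilibrium action is $v(t,\tilde y_t)$.

Let $h(y)=y/\phi_0'(y/2)$. For small $|\epsilon|$, the action $(1+\epsilon h'(\tilde y_t))v(t,\tilde y_t)$ lies in $A$ and defines a fully Markov control. It produces the state $\tilde y_t+\epsilon h(\tilde y_t)+W_t$, with $W$ independent of $\tilde y$. Since $\E\phi_t(u+W_t)=\phi_0(u)$, its payoff is
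\[
\E\Big[\phi_0\big(\tfrac12\tilde y_3+\epsilon h(\tilde y_3)\big)S(\tilde y_3)
-\frac12\int_0^3\phi_0'\big(\tfrac12\tilde y_t+\epsilon h(\tilde y_t)\big)(1+\epsilon h'(\tilde y_t))^2v(t,\tilde y_t)^2dt\Big].
\]
Differentiate at $\epsilon=0$, using $\phi_0'(y/2)h(y)=y$ and $\frac12\phi_0''(y/2)h(y)+\phi_0'(y/2)h'(y)=1$. The result involves only time marginals, and equals
\[
\E[y_3M_3]-\int_0^3\E\,v(t,y_t)^2dt=\int_0^3\E\big[M_t^2-\E[M_t\,|\,y_t]^2\big]dt .
\]
By Step 2 this is positive, contradicting the optimality of $\alpha$.\hfill\qedsymbol

\subsection{Proof of Theorem \ref{th:counter}(b)}\label{se:exact}
Take $d=3$, $T=2$, and $A=[-1,1]^2$. Let $\chi(t)=e^{-1/(1-t)}$ for $t<1$ and $\chi(t)=0$ for $t\ge1$. Define
\begin{gather*}
R(m)=\int\sin x_3\,m(dx),\qquad
D(t,m)=\int_\R\Big|\int e^{\mathrm i\xi x_3}m(dx)-e^{-t\xi^2/2}\Big|^2e^{-\xi^2}d\xi,\\
\kappa(u,u')=\frac{1-\cos(u-u')}{1-e^{-1}\cos u}.
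\end{gather*}
Note that $\kappa(u,u)=0$ and $\E\kappa(u,W_2)=1$. The game is given by
\begin{align*}
b(t,a)&=\big(\chi(t)a_1,\ \chi(2-t)a_2,\ 0\big),\qquad
f(t,m,a)=a_2R(m)-\tfrac12|a|^2D(t,m),\\
g(x,m)&=\int\tanh(x_1-x_1')\,m(dx')\ \int\kappa(x_3,x_3')\tanh(x_2')\,m(dx').
\end{align*}
It is smooth and satisfies Assumptions A and B. The third coordinates are pure noise and carry the signal. During $[1,2]$ the second coordinates amplify this signal. During $[0,1]$ the players use their first coordinates to bet on the outcome. The kernel $\kappa$ removes any incentive to manipulate that outcome.

The next lemma is proved in Appendix \ref{ap:nash}.

\begin{lemma}\label{le:nash}
For each $n$ there is exactly one closed-loop Nash equilibrium, up to sets that are null for the product of Lebesgue and Wiener measures. It is symmetric and Markovian. The second component of every player's action is $\bar a_t$, the projection of $R(\mu^n_t)/D(t,\mu^n_t)$ onto $[-1,1]$.
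\end{lemma}

We write $X^{j,\ell}$, $W^{j,\ell}$, $\alpha^{j,\ell}$ for coordinates. In Steps 1 and 2 we consider any profile whose second components all equal $\bar a$. Errors are uniform over such profiles and over players.

\medskip\noindent\textbf{Step 1: The signal.}
We have $X^{j,3}=W^{j,3}$, and by It\^o's formula
\[
e^{t/2}\sqrt n\,R(\mu^n_t)=n^{-1/2}\sum_j\int_0^te^{s/2}\cos(W^{j,3}_s)\,dW^{j,3}_s .
\]
Compare this with
\[
N_t:=\sum_j\int_0^t\Big(\frac{\cosh s}{\sum_k\cos^2(W^{k,3}_s)}\Big)^{1/2}\cos(W^{j,3}_s)\,dW^{j,3}_s .
\]
By L\'evy's theorem, $N$ is a Brownian motion run with the clock $\sinh t$, in the filtration $(\F_t)$ of the game. Since $e^s\E\cos^2W_s=\cosh s$, It\^o's isometry and the law of large numbers give $e^{t/2}\sqrt nR(\mu^n_t)-N_t\to0$ in $L^2$. Moreover $\E D(t,\mu^n_t)\le\sqrt\pi/n$. Hence the expected running rewards are $o(1)$, and $\bar a_t-\sgn N_t\to0$ in probability for each $t>0$. Put $\psi(u)=\E\tanh(u+W_2)$ and
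\[
y_t=\int_0^t\chi(s)\sgn N_s\,ds,\qquad z_t=\int_0^t\chi(2-s)\sgn N_s\,ds,\qquad G=\psi(z_2),\qquad M_t=\E[G\,|\,\F_t].
\]
The law of $(N,y,z,M)$ does not depend on $n$. For $t\le1$, $M_t$ is the value at $u=N_t$ of
\[
u\mapsto\E\,\psi\Big(\int_1^2\chi(2-s)\sgn(u+N_s-N_t)\,ds\Big).
\]
This function is odd and strictly increasing, so
\begin{equation}\label{eq:sign}
\sgn M_t=\sgn N_t,\qquad t\le1 .
\end{equation}

\medskip\noindent\textbf{Step 2: The payoffs.}
The process $X^{j,2}-W^{j,2}$ is the same for all $j$, and its uniform distance from $z$ tends to zero in probability. By the law of large numbers, applied uniformly over bounded shifts of the $W^{j,2}_2$, the second factor of $g(X^i_2,\mu^n_2)$ is $G+o(1)$ in $L^1$. The first factor is $\Phi^i_2$, where now
\[
\Phi^i_t=\frac1n\sum_j\phi_t(X^{i,1}_t-X^{j,1}_t),\qquad\phi_t(u)=\E\tanh(u+\sqrt2\,W_{2-t}).
\]
The martingale $M$ is orthogonal to every $W^{j,1}$, and $\Phi^i_0=0$. It\^o's formula gives
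\begin{equation}\label{eq:bet}
J^n_i=\E[G\Phi^i_2]+o(1)=\E\int_0^1\chi(t)M_t\,\frac1n\sum_j\phi_t'(X^{i,1}_t-X^{j,1}_t)(\alpha^{i,1}_t-\alpha^{j,1}_t)\,dt+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: The limit.}
As $\phi_t$ is odd, $\sum_i\Phi^i=0$. By symmetry, every equilibrium payoff tends to zero. Let $\PP^n$ be the law of $\bm X$ in equilibrium, and $\QQ^n$ its law when player $1$ switches to $(\sgn N_t,\bar a_t)$, which is a closed-loop control. By \eqref{eq:sign}, \eqref{eq:bet} and the Nash property,
\[
\E^{\QQ^n}\int_0^1\frac1n\sum_{j\ge2}\chi(t)|M_t|\,\phi_t'(X^{1,1}_t-X^{j,1}_t)\,\big|\sgn N_t-\alpha^{j,1}(t,\bm X_t)\big|\,dt\to0 .
\]
The weights $\chi(t)|M_t|\phi_t'(X^{1,1}_t-X^{j,1}_t)$ are bounded away from zero in $dt\otimes\QQ^n$-probability on $(0,1)$, uniformly in $n$ and $j$. Indeed, $M_t\ne0$ a.s.\ and its law is fixed, the states are tight, and $\phi_t'>0$. So the convergence holds without the weights. Since $d\PP^n/d\QQ^n$ is bounded in $L^2(\QQ^n)$, the unweighted convergence holds under $\PP^n$ too. In equilibrium, therefore,
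\[
\frac1n\sum_j\E\sup_t|X^{j,1}_t-y_t-W^{j,1}_t|\to0 .
\]
Together with Step 2, this shows that $\mu^n$ converges in law to the flow $\mu_t=\NN((y_t,z_t,0),tI)$.

\medskip\noindent\textbf{Step 4: No Markov mimic.}
Suppose $\tilde\mu$ is a fully Markov equilibrium with the time marginals of $\mu$. Then $\tilde\mu_t=\NN((\tilde y_t,\tilde z_t,0),tI)$ for all $t$, with $\tilde z=0$ on $[0,1]$. Writing $\tilde G=\psi(\tilde z_2)$, we have
\[
f(t,\tilde\mu_t,a)=0,\qquad g(x,\tilde\mu_2)=\psi(x_1-\tilde y_2)\,\tilde G .
\]
By consistency and oddness of $\psi$, the equilibrium payoff is zero.

Take the conditional mean of the first coordinate of the state. This shows that $\tilde y$ is constant on $[1,2]$. On $[0,1]$, where $\tilde\mu_t$ is a function of $(t,\tilde y_t)$, it gives $\dot{\tilde y}_t=\chi(t)v(t,\tilde y_t)$ for a Borel function $v$ with $|v|\le1$. Lemma \ref{le:mimic} yields $v(t,y_t)=\E[\sgn N_t\,|\,y_t]$. By Lemma \ref{le:arcsine} below,
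\begin{equation}\label{eq:interior}
|v(t,\tilde y_t)|<1\quad\text{a.s., for a.e. }t\in(0,1).
\end{equation}

Let $\eta$ be Borel with $|\eta|\le1$, and let $|\epsilon|\le1$. Consider a fully Markov control whose first component on $[0,1]$ is $(v+\epsilon(1-|v|)\eta)(t,\tilde y_t)$. Since $\E\psi(u+W_2)=\phi_0(u)$, it earns
\[
\E\Big[\tilde G\,\phi_0\Big(\epsilon\int_0^1\chi(t)\big((1-|v|)\eta\big)(t,\tilde y_t)\,dt\Big)\Big].
\]
This is at most zero, so its derivative at $\epsilon=0$ vanishes. As $\phi_0'(0)>0$ and $\eta$ is arbitrary, \eqref{eq:interior} gives $\E[\tilde G\,|\,\tilde y_t]=0$ for a.e.\ $t<1$. Letting $t\uparrow1$, we get $\E[\tilde G\tilde y_2]=\E[\tilde G\tilde y_1]=0$. But $(\tilde y_2,\tilde z_2)$ has the law of $(y_2,z_2)$, so by \eqref{eq:sign},
\[
\E[\tilde G\tilde y_2]=\E[Gy_2]=\int_0^1\chi(t)\,\E|M_t|\,dt>0 .
\]
This contradiction completes the proof.\hfill\qedsymbol

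\appendix

\section{The Nash system of the exact example}\label{ap:nash}

We prove Lemma \ref{le:nash} by the usual BSDE method for games in weak form; see \cite{HLP}. Fix $n$, and write $m_{\bm x}$ for the empirical measure of $\bm x\in(\R^3)^n$.

For each $\delta>0$, $D(t,m_{\bm x})$ is bounded away from zero over $t\in[\delta,2]$ and all $\bm x$. Otherwise, along some sequence, the characteristic functions of measures on $\R$ with at most $n$ atoms would converge a.e.\ to that of a nondegenerate Gaussian law. The measures would then converge weakly to it. This is impossible, because the probability measures supported on at most $n$ points form a closed set.

For $t>0$ and $p\in\R^3$, the function $a\mapsto p\cdot b(t,a)+f(t,m_{\bm x},a)$ therefore has the unique maximizer
\[
\hat a(t,\bm x,p)=\mathrm{proj}_A\Big(\frac{\chi(t)p_1}{D(t,m_{\bm x})},\ \frac{\chi(2-t)p_2+R(m_{\bm x})}{D(t,m_{\bm x})}\Big).
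\]
For $z=(z^{ij})_{i,j\le n}$ with $z^{ij}\in\R^3$, put
\[
h^i(t,\bm x,z)=\sum_jz^{ij}\cdot b\big(t,\hat a(t,\bm x,z^{jj})\big)+f\big(t,m_{\bm x},\hat a(t,\bm x,z^{ii})\big).
\]
Then $|h(t,\bm x,z)|\le C(1+|z|)$, and
\begin{equation}\label{eq:lip}
|h(t,\bm x,z)-h(t,\bm x,z')|\le C_\delta(1+|z'|)|z-z'|,\qquad t\ge\delta .
\end{equation}
Let $(P_t)$ be the heat semigroup and $\bm g=(g(x^i,m_{\bm x}))_i$, which is bounded with bounded gradient. Consider the Nash system in mild form,
\begin{equation}\label{eq:nashsystem}
u_t=P_{2-t}\bm g+\int_t^2P_{s-t}\,h(s,\cdot,\nabla u_s)\,ds .
\end{equation}
The bound $\|\nabla P_t\varphi\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty$ and \eqref{eq:lip} give local existence and uniqueness, by contraction, among bounded functions with bounded gradient. The linear growth of $h$ and Gronwall's inequality bound $u$ and $\nabla u$ a priori. So there is a unique such solution on $(0,2]$, and by uniqueness it is symmetric under relabeling of the players. Under Wiener measure, $(u,\nabla u)(t,\bm X_t)$ solves the BSDE with generator $h$ and terminal value $\bm g(\bm X_2)$.

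Now take any closed-loop profile. Under Wiener measure, solve the linear BSDE
\[
-dY^i_t=\Big(\sum_jZ^{ij}_t\cdot b(t,\alpha^j_t)+f(t,\mu^n_t,\alpha^i_t)\Big)dt-\sum_jZ^{ij}_t\cdot dX^j_t,\qquad Y_2=\bm g(\bm X_2).
\]
By Girsanov's theorem $J^n_i=Y^i_0$. If player $i$ switches to $\beta$, the gain is the expectation, under the new law, of
\[
\int_0^2\Big(Z^{ii}_t\cdot\big(b(t,\beta_t)-b(t,\alpha^i_t)\big)+f(t,\mu^n_t,\beta_t)-f(t,\mu^n_t,\alpha^i_t)\Big)dt .
\]
Hence the profile is a Nash equilibrium if and only if $\alpha^i_t=\hat a(t,\bm X_t,Z^{ii}_t)$ a.e., for every $i$.

The Markovian profile $\alpha^i=\hat a(t,\bm x,\nabla_{x^i}u^i)$ has $Z=\nabla u$, so it is an equilibrium. Conversely, in any equilibrium $(Y,Z)$ solves the BSDE with generator $h$. Apply the standard $L^2$ estimate to $Y_t-u(t,\bm X_t)$, using \eqref{eq:lip} with the bounded argument $z'=\nabla u$. This gives $Z=\nabla u$ a.e.\ on $[\delta,2]$ for every $\delta$, and proves uniqueness.

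It remains to identify the second component of the control. For $t\le1$ it is $\bar a_t$, since $\chi(2-t)=0$. On $[1,2]$, let $w^i(t,\bm x)$ be the continuation payoff when everyone plays $(0,\bar a)$. It solves the corresponding linear mild equation and has bounded gradient. These controls and the running reward depend only on the third coordinates. Because $\kappa(x_3,x_3)=0$, the reward $g(x^i,m_{\bm x})$ does not depend on $x^i_2$. So neither does $w^i$, and $\hat a(t,\bm x,\nabla_{x^i}w^i)=(0,\bar a)$. Thus $w$ solves \eqref{eq:nashsystem} on $[1,2]$, and $w=u$ there.\hfill\qedsymbol

\section{Weighted occupation times}

\begin{lemma}\label{le:arcsine}
In the notation of Section \ref{se:exact}, $|\E[\sgn N_t\,|\,y_t]|<1$ a.s.\ for each $t\in(0,1)$.
\end{lemma}
\begin{proof}
Write $N_s=W_{\sinh s}$ and $r=\sinh t$. Then $y_t=\int_0^rw(u)\sgn W_u\,du$, where the weight $w(u)=\chi(\operatorname{arsinh}u)/\sqrt{1+u^2}$ is positive and real-analytic near $[0,r]$. Put $\tau=\int_0^rw$. By symmetry, it suffices to show that the law of $y_t$ given $W_r>0$ is equivalent to Lebesgue measure on $[-\tau,\tau]$.

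Let $\ell$ be the last zero of $W$ before $r$, and $\mathsf b_u=\ell^{-1/2}W_{\ell u}$ for $u\in[0,1]$. By L\'evy's decomposition \cite[Chapter XII]{RY}, $\ell$, $\mathsf b$ and $\sgn W_r$ are independent, $\mathsf b$ is a Brownian bridge, and $\ell$ has a positive density on $(0,r)$. On $\{W_r>0\}$ we have $y_t=Y_{\mathsf b}(\ell)$, where
\[
Y_{\mathsf b}(s)=s\int_0^1w(su)\sgn\mathsf b_u\,du+\int_s^rw(u)\,du .
\]
This function is analytic, and a.s.\ $Y_{\mathsf b}(r)<\tau=Y_{\mathsf b}(0)$. So it has finitely many critical points in $[0,r]$. Given $\mathsf b$, the law of $Y_{\mathsf b}(\ell)$ is thus equivalent to Lebesgue measure on an interval containing $[Y_{\mathsf b}(r),\tau]$ and contained in $[-\tau,\tau]$. As the bridge has full support, $Y_{\mathsf b}(r)<-\tau+\epsilon$ with positive probability for every $\epsilon>0$. Averaging over $\mathsf b$ proves the claim.
\end{proof}

\end{document}
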